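\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bz}{\bar z}
\newcommand{\bp}{\bar\partial}
\newcommand{\Vg}{\mathcal V_{\mathrm{glob}}}

\title{\textbf{Exact Bulk Monodromy of Nonlinear Logarithmic Gravitons in
Critical Topologically Massive Gravity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the radial monodromy of critical topologically massive gravity in
the full nonlinear theory. We prove that the logarithmic Fefferman--Graham
series converges for all analytic boundary data. It follows that every finite
superposition of logarithmic graviton descendants is the first-order term of an
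exact complex solution, regular throughout the interior of global
$\mathrm{AdS}_3$ for times of the order of its inverse amplitude. The known
linear monodromy acts on the parameters of these solutions without correction
and coincides with a translation of global time by $2\pi$. On the nonlinear
solution space it intertwines both Virasoro algebras, and it belongs to the only
one-parameter family of local polynomial maps that do so. On the metric itself
the monodromy is no longer of rank two. The largest Jordan block at
perturbative order $n\ge2$ has size exactly $n$ in Fefferman--Graham gauge, and
a curvature scalar carries arbitrarily large blocks in every gauge.
\end{abstract}

\tableofcontents

\section{Introduction}

Topologically massive gravity (TMG) \cite{DJT} with mass parameter $\mu$ and
$\mathrm{AdS}_3$ radius $\ell$ degenerates at $\mu\ell=1$ \cite{LSS}. At that
point Grumiller and Johansson \cite{GJ} found the linearized solution
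\begin{equation}
\psi^{\log}=y\,\psi^L,\qquad y=-i\tau-\log\cosh\rho ,
\end{equation}
where $\psi^L$ is the left-moving graviton. It violates the Brown--Henneaux
conditions \cite{BH}. The boundary conditions that admit it \cite{GJ2,HMT}
define log gravity \cite{MSS}, whose two-point functions are those of a
logarithmic conformal field theory \cite{STvR}.

Mvondo-She has studied this mode by continuation in $r=e^\rho$
\cite{MS1,MS2}. The main result of \cite{MS2} concerns the span $\Vg$ of the
descendants $\psi^{L,\log}_{m,n}=L_{-1}^m\bar L_{-1}^n\psi^{L,\log}$.
Continuation around a large positive circle acts on it as
\begin{equation}
M_\infty=\mathbf 1-2\pi i\,\mathcal N_\infty,\qquad
\mathcal N_\infty\psi^{\log}_{m,n}=\psi^L_{m,n},\qquad
\mathcal N_\infty\psi^{L}_{m,n}=0,
\label{eq:linear}
\end{equation}
and commutes with $SL(2,\mathbb R)_L\times SL(2,\mathbb R)_R$. The relation to
the flow of the zero modes is examined in \cite{MS3,MS4}. All of these results
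concern the linearized theory. The nonlinear problem is raised in \cite{MS1},
and the extension to higher rank in \cite{MS2,MS4}.

The nonlinear problem is first of all one of existence. A metric can be
continued along a contour only if it is an actual analytic solution there, and
linearized solutions of critical TMG can be obstructed at second order
\cite{MSS}. Special exact solutions with logarithms are known, notably the
pp-waves \cite{CDWW,CPS}. For general data, the nonlinear equations were solved
through the first subleading order in \cite{STvR}, and the series without
logarithms was developed formally in \cite{CdBD,Cunliff}. We know of no proof
of convergence for the general logarithmic series, and of no exact completion
of general elements of $\Vg$.

We supply both and compute the monodromy. The solutions $g[b,t,\bar t\,]$ are
labelled by three boundary functions, with $b$ the coefficient of the leading
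logarithm. We prove that they exist for all analytic data and that
\begin{equation}
M_\infty\, g[b,t,\bar t\,]=g[b,\,t-2\pi i\,b,\,\bar t\,].
\end{equation}
This map intertwines the full nonlinear action of both Virasoro algebras. For
each small $\psi\in\Vg$ we then construct an exact solution $G[\psi]$ on a slab
of global $\mathrm{AdS}_3$, with
\begin{equation}
G[\psi]=\bar g+\psi+O(\psi^2),\qquad
M_\infty G[\psi]=G[\psi-2\pi i\,\mathcal N_\infty\psi].
\label{eq:main}
\end{equation}
Equation \eqref{eq:linear} is the first-order term of \eqref{eq:main}. Finally,
we find the sharp size of the Jordan blocks at each order. The identity
$(M_\infty-\mathbf 1)^2=0$ holds for the Fefferman--Graham metric through
second order, and in general fails at every higher order.

The formal construction follows the scheme of Fefferman and Graham \cite{FG}.
For Einstein metrics, convergence follows from the Fuchsian theory of \cite{BG}
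and, with logarithms, \cite{Kich}. We give a direct majorant proof for the
third-order equations of TMG, because we need control of the domain. Complex
solutions of the Einstein equations with negative cosmological constant were
obtained by a different continuation argument in \cite{Chr}.

Section~\ref{sec:setup} introduces adapted coordinates and settles the linear
problem at any rank. Section~\ref{sec:solutions} constructs the nonlinear
solutions. Section~\ref{sec:monodromy} derives their monodromy and the Virasoro
intertwining. Section~\ref{sec:descendants} proves \eqref{eq:main},
Section~\ref{sec:jordan} determines the Jordan structure, and
Section~\ref{sec:summary} collects the results and their limits.

\section{Critical Topologically Massive Gravity in Adapted Coordinates}
\label{sec:setup}

The analysis rests on using the logarithmic factor $y$ as a coordinate. In this
section we introduce that coordinate system and write the field equations in it.

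\subsection{Field equations and the logarithmic graviton}

Set $\ell=\mu=1$, $S_{\mu\nu}=R_{\mu\nu}+2g_{\mu\nu}$ and
$\Sigma=S-\frac14 g\tr S$. The field equations are
\begin{equation}
E_{\mu\nu}:=S_{\mu\nu}-\tfrac12 g_{\mu\nu}\tr S
+\varepsilon_\mu{}^{\alpha\beta}\nabla_\alpha\Sigma_{\beta\nu}=0 .
\label{eq:eom}
\end{equation}
For every metric, $E$ is symmetric, $\nabla^\mu E_{\mu\nu}=0$ and
$\tr E=-\frac12\tr S$.

The background is $\bar g=-\cosh^2\!\rho\,d\tau^2+\sinh^2\!\rho\,d\phi^2+d\rho^2$.
With $u=\tau+\phi$ and $v=\tau-\phi$, define
\begin{equation}
w=e^y=\frac{e^{-i\tau}}{\cosh\rho},\qquad
z=e^{-iu}\tanh\rho,\qquad \bz=e^{-iv}\tanh\rho .
\label{eq:coords}
\end{equation}
This is the usual global-to-Poincar\'e map of radial quantization, taken at real
Lorentzian time. The bar is a label and does not denote conjugation. Write
$\partial=\partial_z$ and $\bp=\partial_{\bz}$. Substitution in the formulas of
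\cite{GJ,MS2} gives
\begin{gather}
\bar g=dy^2+w^{-2}dz\,d\bz,\qquad \psi^L=-dz^2,\qquad \psi^{\log}=-y\,dz^2,\\
L_1=\partial,\qquad L_0=z\partial+\tfrac12\partial_y,\qquad
L_{-1}=z^2\partial+z\partial_y-w^2\bp .
\label{eq:gens}
\end{gather}
The barred generators follow from $z\leftrightarrow\bz$, and all generators act
by Lie derivative.

The functions \eqref{eq:coords} are smooth on all of global $\mathrm{AdS}_3$,
including $\rho=0$. Their differentials are independent over $\mathbb C$,
because $\bar g$ is nondegenerate. A holomorphic solution in $(y,z,\bz)$
therefore pulls back to a smooth complex solution on the real manifold.

Unless stated otherwise, components refer to the frame
\begin{equation}
e_0=\theta:=\partial_y,\qquad e_z=w\partial,\qquad e_{\bz}=w\bp,\qquad
[e_0,e_i]=e_i ,
\end{equation}
where $i,j\in\{z,\bz\}$. Let $\eta=dz\,d\bz$, so that $\eta_{z\bz}=\frac12$. On
the background,
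\begin{equation}
\nabla_{e_0}e_a=0,\qquad \nabla_{e_i}e_0=-e_i,\qquad
\nabla_{e_i}e_j=\eta_{ij}e_0,\qquad \varepsilon_{z0\bz}=-\tfrac12 .
\label{eq:conn}
\end{equation}
This orientation is the one for which
$\psi^L_{\mu\nu}+\varepsilon_\mu{}^{\alpha\beta}\nabla_\alpha\psi^L_{\beta\nu}=0$.

\subsection{Radial monodromy as a period of global time}

At fixed $\tau$ and $\phi$, the functions $w,z,\bz$ and the Jacobian of
\eqref{eq:coords} are rational in $r$. Along a closed contour
$C\subset\mathbb C\setminus\{0,\pm i\}$ with winding numbers $\nu_C$, only $y$
changes, by \cite{MS2}
\begin{equation}
\Delta_Cy=2\pi i\,[\nu_C(0)-\nu_C(i)-\nu_C(-i)] .
\end{equation}
Let $J_s$ be the translation $y\mapsto y+s$. For a tensor that is holomorphic in
$(y,z,\bz)$ along the lifted contour, the monodromy is therefore
\begin{equation}
M_C=J_{\Delta_Cy}^{\,*},\qquad M_\infty=J_{-2\pi i}^{\,*}.
\label{eq:deck}
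\end{equation}
By \eqref{eq:coords}, $J_{-2\pi i}$ is also the map $\tau\mapsto\tau+2\pi$. This
already answers the higher-rank question at the linear level, in any theory.

\begin{proposition}[Primaries of arbitrary rank]\label{prop:rank}
Let $D=L_0+\bar L_0$. Let $\psi$ be a smooth tensor field on global
$\mathrm{AdS}_3$ with $L_1\psi=\bar L_1\psi=0$ and $(D-\Delta)^p\psi=0$. On the
global module generated by $\psi$ one has $M_\infty=e^{-2\pi iD}$. In
particular, $M_\infty$ and $D$ have Jordan blocks of the same sizes.
\end{proposition}

\begin{proof}
The frame commutes with $L_1$, $\bar L_1$ and $D=\partial_y+z\partial+\bz\bp$.
Each component $f$ of $\psi$ thus obeys $\partial f=\bp f=0$ and
$(\partial_y-\Delta)^pf=0$, so it is $w^\Delta$ times a polynomial in $y$. Hence
$\psi$ and its descendants are entire in $(y,z,\bz)$. The flow of $D$ is
$(y+s,e^sz,e^s\bz)$, which equals $J_{-2\pi i}$ at $s=-2\pi i$.
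\end{proof}

\subsection{The equations in Fefferman--Graham gauge}

Consider metrics
\begin{equation}
g=dy^2+w^{-2}\gamma,\qquad
\gamma=A\,dz^2+(1+B)\,dz\,d\bz+\bar A\,d\bz^2,\qquad q=(A,\bar A,B).
\label{eq:FG}
\end{equation}
We use two structural facts.
\begin{enumerate}[(F1)]
\item The frame has constant structure functions. By the Koszul formula, the
components of $S$ and $E$ are polynomials, with constant rational coefficients,
in $[(1+B)^2-4A\bar A]^{-1/2}$, in $q$ and in the frame derivatives of $q$. At
most two derivatives occur in $S$ and $\tr E$, and at most three in $E$.
\item The equations are covariant under
$(z,\bz)\mapsto(\lambda z,\bz/\lambda)$. Define the spin of a quantity as its
number of lower $z$ indices minus its number of lower $\bz$ indices. Then every
monomial has the spin of the component in which it occurs. In particular,
components of even spin contain an even number of tangential derivatives.
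\end{enumerate}

Let $K^i{}_j=-\delta^i_j+\frac12\gamma^{ik}\theta\gamma_{kj}$, with trace $K$,
and let $\hat\nabla$ be the connection of $\gamma$. The Gauss--Codazzi relations
read
\begin{equation}
\begin{gathered}
R_{00}=-\theta K-K^i{}_jK^j{}_i,\qquad
R_{0i}=w\,(\hat\nabla_jK^j{}_i-\partial_iK),\\
R^i{}_j=\tfrac12w^2R[\gamma]\,\delta^i_j-\theta K^i{}_j-KK^i{}_j .
\end{gathered}
\label{eq:GC}
\end{equation}
Writing $\simeq$ for equality up to terms at least quadratic in $q$, they give
\begin{equation}
\begin{gathered}
S_{zz}\simeq-\tfrac12\theta(\theta-2)A,\qquad
S_{\bz\bz}\simeq-\tfrac12\theta(\theta-2)\bar A,\qquad
S_{00}\simeq-\theta(\theta-2)B,\\
S_{0z}\simeq w\,\theta(\bp A-\tfrac12\partial B),\qquad
S_{0\bz}\simeq w\,\theta(\partial\bar A-\tfrac12\bp B),\\
\tr S\simeq-2\theta(\theta-3)B+4w^2(\bp^2A+\partial^2\bar A-\partial\bp B).
\end{gathered}
\label{eq:Slin}
\end{equation}
Inserting \eqref{eq:conn} into \eqref{eq:eom} gives
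\begin{equation}
\begin{aligned}
E_{zz}&\simeq-(\theta-2)S_{zz}+e_zS_{0z},&
E_{\bz\bz}&\simeq\theta S_{\bz\bz}-e_{\bz}S_{0\bz},\\
E_{z0}&\simeq-(\theta-3)S_{0z}+e_z\Sigma_{00},&
E_{\bz0}&\simeq(\theta-1)S_{0\bz}-e_{\bz}\Sigma_{00},\\
E_{00}&\simeq S_{00}-\tfrac12\tr S-2(e_zS_{0\bz}-e_{\bz}S_{0z}).
\end{aligned}
\label{eq:Elin}
\end{equation}
We single out three of the equations as the \emph{reduced system},
\begin{equation}
(2E_{zz},\,-2E_{\bz\bz},\,\tr E)=P(\theta)q+\mathcal R(q)=0,
\label{eq:reduced}
\end{equation}
where
\begin{equation}
P(\theta)=\operatorname{diag}\bigl(\theta(\theta-2)^2,\ \theta^2(\theta-2),\
\theta(\theta-3)\bigr).
\end{equation}
Every term of $\mathcal R$ is either linear in $q$ with two tangential
derivatives, or at least quadratic in $q$.

\section{Nonlinear Logarithmic Solutions}
\label{sec:solutions}

We first solve the field equations as series and then prove that the series
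converge.

\subsection{Formal solution}

Call $q=\sum_{k\ge1}w^kq_k$ \emph{admissible} if each $q_k$ is a polynomial in
$y$ with coefficients holomorphic on a fixed open subset of the
$(z,\bz)$-space. The operator $\theta$ acts on $q_k$ as $k+\partial_y$. The
symbol $O(w^k)$ denotes such a series starting at order $k$, so it allows powers
of $y$.

\begin{proposition}[Classification of formal solutions]\label{prop:formal}
The admissible solutions of $E=0$ are in bijection with holomorphic data
$d=(b,t,\bar t\,)$ satisfying $\bp b=0$ and $\partial\bar t=0$. The solution
$q[d]$ is even in $w$, has $\deg_yq_k\le k/2$, and begins
\begin{equation}
q[d]=w^2(by+t,\ \bar t,\ 0)+O(w^4).
\label{eq:lead}
\end{equation}
Each $q_k$ is a universal polynomial with rational coefficients in $y$ and the
derivatives of the data. Assign weights $(h,\bar h)$ equal to $(2,0)$ for $b$
and $t$, $(0,2)$ for $\bar t$, $(1,0)$ for $\partial$ and $(0,1)$ for $\bp$.
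Then the $w^k$ coefficient of a spin-$\sigma$ component of $q$ or $S$ has
weights
\begin{equation}
(h,\bar h)=\Bigl(\frac{k+\sigma}2,\frac{k-\sigma}2\Bigr).
\label{eq:weights}
\end{equation}
\end{proposition}

\begin{proof}
The $w^k$ coefficient of $\mathcal R(q)$ involves only $q_j$ with $j<k$. For
$k\neq2,3$, the operator $P(k+\partial_y)$ is invertible on polynomials and
preserves their degree. Hence $q_1=0$ and $\mathcal R(q)=O(w^4)$.

At $k=2$, Eq.~\eqref{eq:reduced} says $\partial_y^2A_2=0$,
$\partial_y\bar A_2=0$ and $B_2=0$. At $k=3$ it gives $A_3=\bar A_3=0$. By
\eqref{eq:Slin} and \eqref{eq:Elin}, $E_{00}=-\theta B+O(w^4)$, so $B_3=0$ as
well. The same formulas then give
\begin{equation}
E_{z0}=-2w^3\,\bp b+O(w^4),\qquad E_{\bz0}=4w^3\,\partial\bar t+O(w^4),
\label{eq:constraints}
\end{equation}
which forces the conditions on the data. For $k\ge4$, Eq.~\eqref{eq:reduced}
determines $q_k$.

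Evenness follows by induction from (F2). The bound $\deg_yq_k\le k/2$ is
preserved by products, frame derivatives and $P^{-1}$. In \eqref{eq:weights},
the difference $h-\bar h$ is the spin. The sum equals $k$ because each datum
enters with $w^2$ and each tangential derivative with $w$.

Conversely, take such data, set $q_1=q_3=0$ and solve \eqref{eq:reduced}. Then
$E_{zz}=E_{\bz\bz}=0$, and $\tr E=0$ gives
$E_{z\bz}=-\frac14E_{00}(1+O(w^2))$. By \eqref{eq:constraints} and $B=O(w^4)$,
we have $E=O(w^4)$. Suppose that $E=O(w^k)$ with $k\ge4$. By \eqref{eq:conn} and
$\tr E=0$, the $w^k$ coefficient of the identity $\nabla^aE_{ac}=0$ is
\[
(k-3+\partial_y)\,[E_{0c}]_k=0,\qquad c=0,z,\bz .
\]
Thus $E=O(w^{k+1})$, and by induction $E=0$.
\end{proof}

We write $g[d]$ for the corresponding metric. The same recursion applies to the
equations linearized about $g[d]$. An admissible linearized solution in the
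gauge \eqref{eq:FG} is therefore determined by its $w^2$ coefficient, and is the
derivative of $g[d]$ along a variation of the data. We refer to this as
\emph{linear uniqueness}.

\subsection{Convergence}

For $f=\sum f_{mn}z^m\bz^n$, put $|f|_R=\sum|f_{mn}|R^{m+n}$.

\begin{proposition}[Convergence with an explicit domain]\label{prop:conv}
There is an absolute constant $0<\kappa\le\frac18$ with the following property.
Suppose that
\begin{equation}
\Lambda\ge4,\qquad 0<\delta\le\kappa R,\qquad
27\,\delta^2\bigl(\Lambda|b|_R+|t|_R+|\bar t|_R\bigr)\le\kappa .
\label{eq:small}
\end{equation}
Then $q[d]$ converges absolutely on
\begin{equation}
\Omega=\Bigl\{\frac{|w|}{\delta}\max\Bigl(1,\frac{|y|}{\Lambda}\Bigr)^{1/2}
+\frac{|z|+|\bz|}{R}<1\Bigr\}.
\end{equation}
On $\Omega$, $g[d]$ is a nondegenerate holomorphic solution of \eqref{eq:eom},
and it depends holomorphically on the data.
\end{proposition}

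\begin{proof}
For $f=\sum f_{klmn}w^ky^lz^m\bz^n$ with $0\le l\le k/2$, and for
$0\le j\le3$, define
\begin{equation}
\|f\|_j=\sum|f_{klmn}|\,(1+k)^j\,\frac{k!\,m!\,n!}{(k+m+n)!}\,
\delta^k\Lambda^lR^{m+n}.
\end{equation}
Multinomial coefficients are supermultiplicative, and
$1+k+k'\le(1+k)(1+k')$. Each $\|\cdot\|_j$ is therefore a Banach algebra norm.

On the coefficient of $w^k$, the operator $\partial_y$ has norm at most
$k/(2\Lambda)\le k/8$. The operator $e_z$ replaces $w^kz^m$ by
$m\,w^{k+1}z^{m-1}$, which multiplies the factorial weight by exactly $k+1$. The
same holds for $e_{\bz}$. Hence
\begin{equation}
\|\theta f\|_{j-1}\le2\|f\|_j,\qquad
\|e_if\|_{j-1}\le4\,\frac\delta R\,\|f\|_j .
\label{eq:derivs}
\end{equation}
For $k\ge4$ and $c\in\{0,2,3\}$ we have $k-c\ge k/4$, and a Neumann series gives
\begin{equation}
\|(k-c+\partial_y)^{-1}\|\le\frac8k\le\frac{10}{1+k}.
\label{eq:inverse}
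\end{equation}

Let $X$ be the space of triples that are even in $w$ and $O(w^2)$, with norm
$\|q\|=\|A\|_3+\|\bar A\|_3+\|B\|_3$. Let $Y$ be the space of even triples that
are $O(w^4)$, with norm $\|\cdot\|_0+\|\cdot\|_0+\|\cdot\|_1$. By
\eqref{eq:inverse}, $P^{-1}:Y\to X$ has norm at most $10^3$.

For $\|q\|\le\frac14$ we have $\|(1+B)^2-4A\bar A-1\|_3\le\frac9{16}$, so the
inverse square root in (F1) is a convergent series. By (F1), (F2) and
\eqref{eq:derivs}, $\mathcal R$ maps this ball holomorphically into $Y$. The
third component has only two derivatives, as the norm of $Y$ requires. The form
of $\mathcal R$ stated after \eqref{eq:reduced} gives
\begin{equation}
\mathcal R(0)=0,\qquad
\|\mathcal R'(q)\|\le c_0\,(\delta/R+\|q\|),
\end{equation}
with $c_0$ independent of $\delta$, $R$ and $\Lambda$ when $\delta\le R$. Choose
$\kappa\le\frac18$ with $3\cdot10^3c_0\kappa\le\frac12$.

Let $q_*$ be the leading term in \eqref{eq:lead}. Then $Pq_*=0$, and
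$\|q_*\|\le\kappa$ by \eqref{eq:small}. The map
\[
p\longmapsto-P^{-1}\mathcal R(q_*+p)
\]
sends the ball $\{p=O(w^4),\ \|p\|\le\kappa\}$ into itself, with Lipschitz
constant at most $\frac12$. Its fixed point is holomorphic in the data. Since
$q_*+p$ satisfies the recursion, it equals $q[d]$.

Finally, $l\le k/2$ implies
$|w^ky^l|\le\Lambda^l\bigl(|w|\max(1,|y|/\Lambda)^{1/2}\bigr)^k$. The
multinomial theorem then gives $|f|\le\|f\|_0$ on $\Omega$, with absolute
convergence. This applies to $q$, to its first three derivatives and to $E$.
Thus $\gamma$ is nondegenerate and $E=0$ on $\Omega$.
\end{proof}

Locally, \eqref{eq:small} places no restriction on the data. Given any
holomorphic germs, fix $R$ so that their norms are finite, set $\Lambda=4$ and
take $\delta$ small. Every formal solution therefore converges near each
boundary point, on any strip of bounded $\operatorname{Im}y$, once
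$\operatorname{Re}y$ is sufficiently negative.

This includes real Lorentzian solutions. In place of \eqref{eq:coords}, take the
real section $z=u$, $\bz=-v$, $w=2/r$, and real analytic data on the boundary
cylinder. The recursion is real, and the local solutions agree on overlaps by
uniqueness. One obtains a real solution of log gravity in a neighbourhood of the
boundary, for data of arbitrary size. A large positive circle in $r$ again acts
by $J_{-2\pi i}$.

\section{Nonlinear Monodromy and Virasoro Intertwining}
\label{sec:monodromy}

Since the series converge, they can be continued. We now compute the result and
compare it with the asymptotic symmetries.

\subsection{The exact monodromy law}

Define $\mathcal N(b,t,\bar t\,)=(0,b,0)$, so that $\mathcal N^2=0$. For
$s\in\mathbb C$, let $T_s$ shift the explicit logarithm at fixed $w$:
\[
T_s\sum_kw^kq_k(y)=\sum_kw^kq_k(y+s).
\]
For $s\in2\pi i\mathbb Z$ this is the pullback by $J_s$.

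\begin{proposition}[Exact monodromy]\label{prop:mono}
For all data and all $s\in\mathbb C$,
\begin{equation}
T_s\,q[b,t,\bar t\,]=q[b,\,t+sb,\,\bar t\,].
\label{eq:shift}
\end{equation}
For a contour whose lift lies in the domain of convergence,
\begin{equation}
M_C\,g[d]=g[d+(\Delta_Cy)\,\mathcal Nd],\qquad
M_\infty\,g[d]=g[d-2\pi i\,\mathcal Nd].
\end{equation}
The metric $g[d]$ is single-valued if and only if $b=0$, and in that case no
logarithm occurs at any order.
\end{proposition}

\begin{proof}
The map $T_s$ is a ring automorphism that commutes with the frame derivatives.
By (F1), it maps admissible solutions to admissible solutions. It changes
$by+t$ into $by+(t+sb)$, so \eqref{eq:shift} follows from
Proposition~\ref{prop:formal}. Now apply \eqref{eq:deck}.

If $b\ne0$, the $w^2$ coefficient changes under continuation. If $b=0$, each
$q_k$ is invariant under every $T_s$ and so is independent of $y$.
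\end{proof}

By \eqref{eq:Slin}, $S_{zz}=-b\,w^2+O(w^4)$, so $b$ can be read off from the
curvature. Its Fourier modes are, up to normalization, the left Virasoro charges
of log gravity \cite{HMT,MSS}. The solutions with trivial monodromy are thus
exactly those with Brown--Henneaux asymptotics.

\subsection{Action of the two Virasoro algebras}

For holomorphic $\alpha^z=\alpha(z)$ and $\alpha^{\bz}=\bar\alpha(\bz)$, put
$\chi=\frac12(\alpha'+\bar\alpha')$. The asymptotic symmetries that preserve the
gauge \eqref{eq:FG} are the field-dependent vectors \cite{BH,ISTY}
\begin{equation}
\xi[d]=\chi\,\partial_y+\bigl[\alpha^i
-\theta^{-1}(w^2\gamma^{ij}\partial_j\chi)\bigr]\partial_i .
\label{eq:PBH}
\end{equation}
Here $\theta^{-1}$ acts on the $w^k$ coefficient as $(k+\partial_y)^{-1}$. The
choice $\alpha=z^{1-n}$ gives $L_n$, defined away from $z=0$ when $n\ge2$. On
the background, $n=0,\pm1$ reproduces \eqref{eq:gens}.

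Call a map of the data \emph{local} if its three entries are polynomials with
constant coefficients in the data and their derivatives.

\begin{proposition}[Virasoro intertwining and uniqueness]\label{prop:vir}
The vector \eqref{eq:PBH} acts on the exact solution $g[d]$ by the variation
\begin{equation}
\begin{aligned}
\delta b&=\alpha b'+2\alpha'b,\\
\delta t&=(\alpha\partial+2\alpha'+\bar\alpha\bp)\,t+\chi b-\tfrac12\alpha''',\\
\delta\bar t&=\bar\alpha\,\bar t'+2\bar\alpha'\,\bar t-\tfrac12\bar\alpha'''.
\end{aligned}
\label{eq:vir}
\end{equation}
The maps $d\mapsto d+s\mathcal Nd$, and hence all monodromies, commute with this
action for every $\alpha$ and $\bar\alpha$. They are the only local maps with
this property.
\end{proposition}

\begin{proof}
In the coordinate basis, $(\mathcal L_\xi g)_{yy}=2\theta\chi=0$ and
$(\mathcal L_\xi g)_{yi}=\partial_i\chi+w^{-2}\gamma_{ij}\theta\xi^j=0$. The
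remaining components give
\[
\delta\gamma=\chi(\theta-2)\gamma+\mathcal L_{\xi^i\partial_i}\gamma,
\]
where $\xi^z=\alpha-\frac12w^2\bar\alpha''+O(w^4)$ and
$\xi^{\bz}=\bar\alpha-\frac12w^2\alpha''+O(w^4)$. The $w^0$ term of
$\delta\gamma$ vanishes, and its $w^2$ term is \eqref{eq:vir}. Linear uniqueness
identifies $\mathcal L_\xi g$ with this variation to all orders.

Because $\bp b=0$, replacing $t$ by $t+sb$ in $\delta t$ adds exactly
$s\,\delta b$. This proves commutation.

Now let $F=(F_b,F_t,F_{\bar t})$ be a local map that commutes with
\eqref{eq:vir}. Regard $\mathcal N$ as the derivation $t\mapsto b$ of
differential polynomials. It preserves weights and is locally nilpotent. At the
origin, the variation with $\alpha=z$ acts on these polynomials as
$h+\frac12\mathcal N$, and the one with $\bar\alpha=\bz$ acts as
$\bar h+\frac12\mathcal N$. Commutation with the first reads
\[
(h-2+\tfrac12\mathcal N)F_b=0,\qquad
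(h-2+\tfrac12\mathcal N)F_t=\tfrac12F_b,\qquad
(h+\tfrac12\mathcal N)F_{\bar t}=0,
\]
and commutation with the second is analogous. Hence $F_b$ and $F_t$ have weights
$(2,0)$, $F_{\bar t}$ has weights $(0,2)$, $\mathcal NF_b=0$ and
$\mathcal NF_t=F_b$. The only monomials of these weights are $b$, $t$ and
$\bar t$. Therefore $F=(a_1b,\ a_1t+sb,\ a_2\bar t\,)$. The terms $\alpha'''$ and
$\bar\alpha'''$ force $a_1=a_2=1$.
\end{proof}

The invariance of the logarithmic boundary conditions under both Virasoro
algebras is known \cite{GJ2,HMT}. Proposition~\ref{prop:vir} adds that these
symmetries commute with the monodromy of the exact solutions, and that they
determine it up to the constant $s$.

\section{Exact Completion of the Global Descendant Space}
\label{sec:descendants}

We return to the section \eqref{eq:coords} and to $\Vg$. The aim is to complete
each descendant in its original gauge, on a region that includes the centre of
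$\mathrm{AdS}_3$.

\subsection{Boundary data of the descendants}

Let $g^{(1)}[d]$ be the part of $g[d]$ linear in $d$, and let
$(4)_m=4\cdot5\cdots(m+3)$, with $(4)_0=1$.

\begin{proposition}[Descendant data]\label{prop:data}
Every $\psi\in\Vg$ can be written as
\begin{equation}
\psi=g^{(1)}\bigl[d[\psi]\bigr]+\mathcal L_{\zeta[\psi]}\,\bar g ,
\label{eq:split}
\end{equation}
where $d$ and $\zeta$ are linear in $\psi$. The coordinate components of $\zeta$
are polynomial in $(w,z,\bz)$, affine in $y$ and $O(w^4)$. Moreover,
\begin{equation}
T_s\psi=\psi+s\mathcal N_\infty\psi,\qquad
d[\mathcal N_\infty\psi]=\mathcal Nd[\psi],\qquad
\zeta[T_s\psi]=T_s\zeta[\psi].
\label{eq:equiv}
\end{equation}
The data have $\bar t=0$, and $by+t$ is given, for $n\ge1$, by
\begin{equation}
\begin{aligned}
\psi^L_{m,0}&:\ -(4)_m\,z^m,&
\psi^{\log}_{m,0}&:\ -(4)_m\,z^m\Bigl(y+\sum_{j=0}^{m-1}\tfrac1{j+4}\Bigr),\\
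\psi^L_{m,n}&:\ 0,&
\psi^{\log}_{m,n}&:\ -(n-1)!\,(4)_m\,z^m\bz^n .
\end{aligned}
\label{eq:table}
\end{equation}
In particular, all polynomial data with $\bar t=0$ occur.
\end{proposition}

\begin{proof}
On the coframe $\omega^0=dy$, $\omega^z=dz/w$, $\omega^{\bz}=d\bz/w$, one has
\[
L_{-1}\omega^0=w\,\omega^z,\qquad L_{-1}\omega^z=z\,\omega^z,\qquad
L_{-1}\omega^{\bz}=-z\,\omega^{\bz}-2w\,\omega^0,
\]
and similarly for $\bar L_{-1}$. By induction, the components of $\psi$ are
polynomial in $(w,z,\bz)$ and affine in $y$, with
\[
\psi_{ij}=O(w^2),\qquad \psi_{0i}=O(w^3),\qquad \psi_{00}=O(w^4).
\]
Only $\psi_{zz}$ has a $w^2$ term. On its coefficient, $L_{-1}$ acts as
$z^2\partial+z\partial_y+4z$ and $\bar L_{-1}$ acts as $\bz^2\bp+\bz\partial_y$.
Starting from $-1$ and $-y$, this gives \eqref{eq:table}.

Put
\[
\zeta^y=\tfrac12\theta^{-1}\psi_{00},\qquad
\zeta^j=\eta^{ji}\,\theta^{-1}\bigl(w\,\psi_{0i}-w^2\partial_i\zeta^y\bigr).
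\]
Then $\psi-\mathcal L_\zeta\bar g$ is in the gauge \eqref{eq:FG}. Since
$\zeta=O(w^4)$, it has the same $w^2$ coefficient as $\psi$, and linear
uniqueness gives \eqref{eq:split}. Finally, $T_s$ commutes with the lowering
operators and with $\theta^{-1}$, which gives \eqref{eq:equiv}.
\end{proof}

For $n\ge1$, the field $\psi^L_{m,n}$ is therefore pure gauge. The linear
monodromy of $\psi^{\log}_{m,n}$ is then a gauge transformation that acts
trivially at the boundary. This agrees with the observation of \cite{GKP} that a
descendant of $\psi^{\log}$ can be brought to Brown--Henneaux form.

\subsection{Global solutions and their monodromy}

Let $\Phi_\psi=\mathrm{id}+\zeta[\psi]$ in the coordinates $(y,z,\bz)$, and
define
\begin{equation}
G[\psi]=\Phi_\psi^*\,g\bigl[d[\psi]\bigr].
\end{equation}

\begin{proposition}[Exact completion]\label{prop:main}
Let $V\subset\Vg$ be a finite-dimensional $\mathcal N_\infty$-invariant subspace
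with norm $|\cdot|$, and let $a\ge2$. There is a constant $c>0$ such that, for
all sufficiently small $\psi\in V$, the metric $G[\psi]$ is a holomorphic
solution of the nonlinear equations \eqref{eq:eom} on
\begin{equation}
U=\bigl\{|w|,|z|,|\bz|<a,\quad |\operatorname{Im}y|<c/|\psi|\bigr\}.
\end{equation}
It depends holomorphically on $\psi$, and $G[\psi]=\bar g+\psi+O(\psi^2)$. In
particular, it is a smooth complex solution on global $\mathrm{AdS}_3$ for
$0\le\rho<\infty$ and $|\tau|<c/|\psi|$.

For any closed contour $C\subset\mathbb C\setminus\{0,\pm i\}$, with $a$ large
enough and $\psi$ small enough,
\begin{equation}
M_C\,G[\psi]=G\bigl[\psi+(\Delta_Cy)\,\mathcal N_\infty\psi\bigr]
\label{eq:exact}
\end{equation}
wherever both sides are defined. The asymptotic monodromy of $G[\psi]$ is its
translate under $\tau\mapsto\tau+2\pi$.
\end{proposition}

\begin{proof}
Take $\delta=8a$, $R=\delta/\kappa$ and $\Lambda=c_1/|\psi|$. The data are
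polynomials that depend linearly on $\psi$. Hence \eqref{eq:small} holds for a
fixed small $c_1$ and all small $\psi$. Consider
\[
U'=\bigl\{|w|,|z|,|\bz|<2a,\quad|\operatorname{Im}y|<\Lambda/2\bigr\}.
\]
For large $\Lambda$, on $U'$,
\[
|w|^2|y|\le|w|^2\bigl|\log|w|\bigr|+2a^2\Lambda\le4a^2\Lambda .
\]
The expression defining $\Omega$ is then at most $\frac14+\frac\kappa2<1$, so
$U'\subset\Omega$.

On $U$, the vector $\zeta[\psi]$ and its first derivatives are bounded by a
constant times $c+|\psi|$. This holds because $\zeta$ is polynomial, affine in
$y$ and divisible by $w$. For small $c$ and $\psi$, the map $\Phi_\psi$ is thus
locally biholomorphic, has Jacobian close to the identity and sends $U$ into
$U'$. By Proposition~\ref{prop:conv}, $G[\psi]$ is an exact solution,
holomorphic in $\psi$. Its linear term is $\psi$ by \eqref{eq:split}. On real
$\mathrm{AdS}_3$ we have $|w|,|z|,|\bz|\le1$ and $\operatorname{Im}y=-\tau$, so
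$U$ contains the stated slab.

The lift of $C$ is compact, so it lies in $U$ for large $a$ and small $\psi$.
For $s=\Delta_Cy$, Eq.~\eqref{eq:equiv} gives
$\Phi_\psi\circ J_s=J_s\circ\Phi_{T_s\psi}$. With Proposition~\ref{prop:mono},
\[
J_s^*G[\psi]=\Phi_{T_s\psi}^*\,J_s^*\,g\bigl[d[\psi]\bigr]
=\Phi_{T_s\psi}^*\,g\bigl[d[T_s\psi]\bigr]=G[T_s\psi].
\]
This is \eqref{eq:exact}. The last claim follows from \eqref{eq:deck}.
\end{proof}

If $b=0$, then $\Lambda$ can be taken arbitrarily large. For small polynomial
$t$, the metric $g[0,t,0]$ is then regular for all times, is $2\pi$-periodic and
has Brown--Henneaux asymptotics. It is not Einstein when $\bp t\ne0$, since
$S_{0z}=2w^3\bp t+O(w^4)$. This does not conflict with the second-order
obstruction of \cite{MSS}. That obstruction concerns real perturbations and
comes from the product of a mode with its complex conjugate.

\section{Jordan Structure of the Nonlinear Metric}
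\label{sec:jordan}

The monodromy has rank two on the data, but the metric depends on the data
nonlinearly. Write $q[\epsilon d]=\sum_{n\geq1}\epsilon^nq^{(n)}$. A polynomial
of degree $p$ in $y$ with single-valued coefficients generates a Jordan block of
$M_\infty$ of size $p+1$. We therefore need the degree of $q^{(n)}$.

\subsection{Upper bound}

A product of $n$ rank-two modes can give a block of size $n+1$, as in the
multiparticle sector of the dual theory (see \cite{GGV}). For the metric, the
bound is smaller by one.

\begin{proposition}[Bound at each order]\label{prop:upper}
For all data and all $n\ge2$, one has $\deg_yq^{(n)}\le n-1$. Hence
$(M_\infty-\mathbf 1)^nq^{(n)}=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:shift}, $q_k$ is obtained from its value at $y=0$ by substituting
$t+yb$ for $t$. Terms with $n\ge2$ have $k\ge4$, and hence $\bar h\ge1$ by
\eqref{eq:weights}. Since $\bp b=0$, every such monomial has a factor that is
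$\bar t$, $\bp t$ or a derivative of one of them. The substitution leaves this
factor unchanged, so at most $n-1$ factors produce a power of $y$.
\end{proof}

The same count shows that the series terminates when $\bp t=\bar t=0$:
\begin{equation}
g=\bar g+(by+t)\,dz^2,\qquad S=-b\,dz^2 .
\label{eq:pp}
\end{equation}
These are the known pp-waves \cite{CDWW,CPS}, on the complex section
\eqref{eq:coords}. In particular, $\bar g+\epsilon\psi^{\log}$ is already exact.

\subsection{Sharpness and gauge independence}

Consider the data
\begin{equation}
b=\epsilon,\qquad t=\beta f(\bz),\qquad \bar t=0,
\label{eq:family}
\end{equation}
with $f$ entire. A dot denotes $\partial/\partial\beta$ at $\beta=0$.

\begin{proposition}[Leading logarithms]\label{prop:leading}
For the data \eqref{eq:family},
\begin{equation}
\dot S_{\bz\bz}=\sum_{j\ge0}\epsilon^j\,w^{4j+6}\,p_j(y)\,f^{(2j+4)}(\bz),
\qquad
p_j(y)=-\frac{j+1}{(2j+3)!}\,y^j+\text{lower powers},
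\label{eq:leading}
\end{equation}
where the polynomials $p_j$ do not depend on $f$.
\end{proposition}

\begin{proof}
A monomial with $j$ factors of $b$ and one factor $\bp^Nt$ has weights
$(2j+2,N)$. By \eqref{eq:weights}, it can occur in $S_{\bz\bz}$ only when
$k=4j+6$ and $N=2j+4$. This gives the form of the sum.

By \eqref{eq:shift}, $\deg p_j\le j$. The coefficient $c_j$ of $y^j$ is the
corresponding coefficient for the data $(0,\epsilon+\beta f,0)$. For those data,
the background $\beta=0$ is $g_0=\bar g+\epsilon\,dz^2$, which is locally
$\mathrm{AdS}_3$ \cite{Ban}. Explicitly, for $\lambda^2=4\epsilon\neq0$, the
coordinates
\[
W=\sqrt\lambda\;w\,e^{\lambda z/2},\qquad Z=e^{\lambda z},\qquad
\bar Z=\bz-\tfrac12\lambda w^2
\]
give $g_0=(dW^2+dZ\,d\bar Z)/W^2$. They preserve the orientation, and
$\partial_{\bz}=\partial_{\bar Z}$.

As in \cite{CDWW}, one curvature component obeys a scalar equation. On the
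background $\bar g$, the tensor $\dot S$ is traceless. The components
$(\bz\bz)$, $(\bz0)$ and $(0\bz)$ of the linearization of \eqref{eq:eom} are, by
\eqref{eq:conn},
\begin{equation}
\theta\dot S_{\bz\bz}=e_{\bz}\dot S_{0\bz},\qquad
(\theta-1)\dot S_{0\bz}=e_{\bz}\dot S_{00},\qquad
4\dot S_{0\bz}=4e_z\dot S_{\bz\bz}+e_{\bz}\dot S_{00}.
\label{eq:three}
\end{equation}
The last two give $(\theta-5)\dot S_{0\bz}=-4e_z\dot S_{\bz\bz}$. Applying
$e_{\bz}$ and using the first gives
$\theta(\theta-6)\dot S_{\bz\bz}+4w^2\partial\bp\dot S_{\bz\bz}=0$. For
$\varphi=\dot S(\partial_{\bz},\partial_{\bz})=w^{-2}\dot S_{\bz\bz}$, this is
$(\Box-8)\varphi=0$.

By the isometry above, the same scalar equation holds on $g_0$, where
\[
\Box=\theta(\theta-2)+4w^2\bigl(\partial\bp-\epsilon w^2\bp^2\bigr).
\]
Inserting $\varphi=\sum_jc_j\epsilon^jw^{4j+4}f^{(2j+4)}$ yields
$2j(2j+3)\,c_j=c_{j-1}$.

It remains to find $c_0$, for which we set $\epsilon=0$. The trace equation in
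\eqref{eq:Slin} gives $\dot B_4=\frac12f''$, so $\dot S_{00}=-4w^4f''$. Then
\eqref{eq:three} gives $\dot S_{0\bz}=-w^5f'''$ and
$\dot S_{\bz\bz}=-\frac16w^6f''''$. Thus $c_0=-\frac16$, and the recursion gives
$c_j=-(j+1)/(2j+3)!$.
\end{proof}

The case $j=0$ corresponds to $\dot B_4=\frac12f''$ and
$\dot{\bar A}_6=\frac1{72}f''''$. These values agree with Eq.~(2.12) of
\cite{Cunliff} under $z=x^+$, $\bz=-2x^-$.

To state the last result, call a \emph{gauge} any change of coordinates
$\Psi[\psi]=\mathrm{id}+O(\psi)$ that is a formal power series in $\psi\in\Vg$.
Its coefficients may be arbitrary polynomials in $y$ with single-valued
holomorphic coefficients. Multivalued changes of coordinates such as $\Phi_\psi$
are therefore allowed.

\begin{proposition}[Unbounded Jordan rank]\label{prop:sharp}
Let $n\ge2$.
\begin{enumerate}[(a)]
\item There is a $\psi\in\Vg$ whose Fefferman--Graham completion satisfies
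$(M_\infty-\mathbf 1)^{n-1}q^{(n)}\ne0$. The maximal block size at order $n$ is
thus exactly $n$.
\item In every gauge, there is a $\psi\in\Vg$ for which the order-$n$ term of
the scalar $I=S_{\mu\nu}S^{\mu\nu}$ generates a Jordan block of size at least
$n-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) At $\beta=0$, the family \eqref{eq:family} is the pp-wave \eqref{eq:pp}. On
it, $K=-2$, $\dot K^z{}_{\bz}=\theta\dot{\bar A}$ and
$\dot S_{\bz\bz}=\frac12\dot S^z{}_{\bz}$. Equation~\eqref{eq:GC} then gives
\[
\dot S_{\bz\bz}=-\tfrac12\theta(\theta-2)\dot{\bar A}
\]
exactly in $\epsilon$. By \eqref{eq:leading}, the $\epsilon^{n-1}$ term of
$\dot{\bar A}$ has degree $n-1$ in $y$ whenever $f^{(2n+2)}\ne0$.

Take $d=(1,\beta\bz^{2n+2},0)$, which comes from $\Vg$ by
Proposition~\ref{prop:data}. The coefficient of $y^{n-1}$ in $\bar A^{(n)}$ is a
polynomial in $\beta$ with nonzero linear term. It is therefore nonzero for all
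but finitely many $\beta$.

(b) At $\beta=0$, the tensor $S$ squares to zero, and its only contravariant
component is $S^{\bz\bz}=-4\epsilon w^2$. Hence $I=0$ there, and
\[
\dot I=-8\epsilon w^2\dot S_{\bz\bz}
=-8\sum_{j\ge0}\epsilon^{j+1}w^{4j+8}p_j(y)\,f^{(2j+4)}(\bz).
\]
Take $\psi=-\epsilon\psi^{\log}+\beta\psi_f$, where $f$ is a polynomial and
$d[\psi_f]=(0,f,0)$. Since $I$ vanishes at $\beta=0$, the term of $I\circ\Psi$
linear in $\beta$ is $\dot I\circ\Psi[-\epsilon\psi^{\log}]$. This last change of
coordinates does not depend on $f$.

The coefficient of $\epsilon^{j+1}$ in that term has the form
$\sum_{N\le2j+4}a_Nf^{(N)}(\bz)$, with $a_N$ independent of $f$. The term of
$\dot I$ with index $j'<j$ acquires at most $j-j'$ further derivatives in the
Taylor expansion. It thus contributes only to $N\le j+j'+4<2j+4$. The top
coefficient is therefore the same in every gauge:
\[
a_{2j+4}=-8\,w^{4j+8}p_j(y).
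\]
Suppose that $(M_\infty-\mathbf 1)^j$ annihilated the sum for
$f=1,\bz,\dots,\bz^{2j+4}$. It would then annihilate each $a_N$ in turn,
contradicting $\deg p_j=j$. Set $j=n-2$ and choose $\beta/\epsilon$ outside a
finite set, as in (a).
\end{proof}

For the entire data $d=(1,\beta e^{\bz},0)$, with $\beta$ outside a countable
set, the bound in (a) is attained at all orders at once. For all small
$\epsilon$ outside a countable set, no power of $M_\infty-\mathbf 1$ then
annihilates the exact metric $g[\epsilon d]$.

\section{Summary and Discussion}
\label{sec:summary}

We have extended the bulk monodromy of logarithmic gravitons from the linearized
equations to the full equations of critical TMG. The results are as follows.
\begin{enumerate}[(i)]
\item Every logarithmic Fefferman--Graham solution with flat boundary metric and
analytic data converges near the boundary. Its monodromy is exactly
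$t\mapsto t-2\pi i\,b$, and it is trivial precisely for Brown--Henneaux
asymptotics.
\item The monodromy intertwines both Virasoro algebras on this nonlinear
solution space. The shifts $t\mapsto t+sb$ are the only local maps that do so.
\item Every element of $\Vg$ is tangent to a family of exact solutions that are
regular in the interior. These obey $M_\infty G[\psi]=G[M_\infty\psi]$, and
their monodromy is one period of global time.
\item The largest Jordan block of the Fefferman--Graham metric at order $n\ge2$
has size $n$. A curvature scalar carries blocks of unbounded size in every
gauge.
\end{enumerate}
Higher-rank monodromy therefore does not require a multicritical action, since
the self-interaction of the rank-two graviton already produces every rank. For
multicritical theories, Proposition~\ref{prop:rank} gives the linear answer.

The scope of these results is limited in two ways. The globally regular
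solutions are complex, as are the modes they complete, and for $b\neq0$ we
control them only for $|\tau|\lesssim1/|\psi|$. The real solutions are
constructed only near the boundary and only for analytic data. We do not
determine which real data extend to a regular interior.

\end{document}
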